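# Survival of Efimov States of Two Impurities in a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two impurities that interact resonantly with the atoms of a dilute repulsive Bose gas of density $n$, and ask which of their Efimov trimers survive. We use the full many-body Hamiltonian in the thermodynamic limit, at any mass ratio. We prove that a trimer much smaller than the interparticle distance gives a spectral line of weight close to one, with shift and width at most of order $\hbar^2n^{2/3}/m$. Taking the universality of the vacuum trimers as input, we also prove that a much larger trimer gives no such line. The number of sharp levels is thus $(s_0/3\pi)\ln(1/nR_0^3)+O(1)$, asymptotically two thirds of what a cutoff at the coherence length predicts. For heavy impurities in an ideal condensate we also calculate the shift and width of each level. The shift is upward, opposite to the one-excitation variational result.

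## Introduction

A light boson resonant with two heavy particles generates an inverse-square attraction between them. The result is an infinite tower of trimers whose sizes grow by the factor $e^{\pi/s_0}$, starting from a short-distance length $R_0$ [1,2]. A surrounding medium must terminate this tower. In a Fermi sea the relevant scale is the Fermi momentum [3].

A condensate has two candidate lengths: the interparticle distance $n^{-1/3}$, and the coherence length $\xi=(8\pi na_B)^{-1/2}$, where $a_B$ is the boson-boson scattering length. Zinner [4] gave the light particle a Bogoliubov dispersion and estimated the number of trimers as

$$N_B\approx\frac{s_0}{\pi}\ln\frac{\xi}{R_0}.\tag{1}$$

Naidon [5] added the scattering of condensate atoms, in an ansatz with at most one excitation. He found undamped levels that are pushed downward, and a tower that ends at $n^{-1/3}$. Gross-Pitaevskii calculations for static impurities point to the same length [6], as do studies of trimers containing a single impurity [7]. All these works truncate the many-body problem. This is delicate at resonance, where an impurity perturbs the gas strongly at every density.

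Here we settle the question without the Bogoliubov or Born-Oppenheimer approximations and without limiting the number of excitations. The main results are the bounds (15) and (17) on the exact spectral function, and the count (21) that follows from them. They confirm the length proposed in Ref. [5] and correct the leading coefficient in Eq. (1). We then turn to large mass ratios and obtain the shifts and widths (24) and (25). That last part is an asymptotic calculation rather than a proof.

## Theoretical Model

We place two impurities of mass $M$ among $N$ bosons of mass $m$ in a periodic box of volume $V=L^3$. With $\hbar=2m=1$ and $\beta=m/M$,

$$H=H_B-\beta(\Delta_{X_1}+\Delta_{X_2})+W(X_1-X_2)+\sum_{j,\alpha}U(x_j-X_\alpha),$$

$$H_B=-\sum_j\Delta_j+\sum_{j<l}v(x_j-x_l).\tag{2}$$

The potentials are bounded and radial, and their largest range is the unit of length. We take $W\ge0$ and $v\ge0$, with $v\ge v_0>0$ near the origin. The potential $U\le0$ is tuned to its first resonance. This means that $h=-(1+\beta)\Delta+U$ is non-negative, and that $hu=0$ has a positive solution with $u=1/r$ for $r>1$.

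Let $\Omega$ be the normalized ground state of $H_B$, let $E_B$ be its energy, and put $\mathcal H=H-E_B$. A vacuum trimer has energy $E_\nu=-\kappa_\nu^2$ and a real normalized wave function $\phi_\nu(z)$, where $z=(X_1-x,X_2-x)$. For a three-body function $G$ we define

$$\Psi[G]=N^{-1/2}\sum_jG(z_j)\,\Omega,\qquad z_j=(X_1-x_j,X_2-x_j).\tag{3}$$

The state $\Psi[\phi_\nu]$ describes the association of the two impurities with one atom of the gas. It has Feynman's one-excitation form [8], with the zero-momentum component retained. The *trimer spectral function* $\mu_\nu$ is the probability distribution of $\mathcal H$ in this state after normalization. Thus Eq. (3) only specifies the probe, while the dynamics is exact.

All estimates hold for sufficiently large $L$ at fixed $n=N/V$ and fixed $\nu$. Relative coordinates refer to the nearest periodic image. Positive constants $C$ and $c$ may depend on the potentials and on $\beta$, but not on $n$, $\nu$ or $L$.

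### The background gas

Let $e(q,\ell)$ be the ground-state energy of $q$ bosons in a cube of side $\ell$ with Neumann boundary conditions. We use two established results [9]:

$$\frac{E_B}{V}\le4\pi a_Bn^2[1+o(1)],\qquad e(q,\ell)\ge\frac{4\pi a_B\,q(q-1)}{\ell^3}[1-o(1)].\tag{4}$$

The first holds as $n\to0$, and the second as $\ell\to\infty$ at fixed $q$. A constant trial function gives $E_B/V\le Cn^2$ at every density, and therefore $\|\nabla_1\Omega\|^2\le Cn$.

We also need a bound that is uniform in $q$. Choose $r_1$ so that $v\ge v_0$ for any pair inside a cube of side $2r_1$. Then

$$e(q,\ell)\ge c\,q(q-1)\ell^{-3}\qquad(\ell\ge r_1).\tag{5}$$

For $q=2$ this follows from Eq. (4) and the positivity of $e(2,\ell)$. Since $v\ge0$, we have $e(q,\ell)\ge\frac12(q-1)e(2,\ell)$. For $q\ge2$, divide the cube into $\sigma^3$ Neumann cells, where $\sigma$ is the integer part of $\min\{(q/2)^{1/3},\ell/r_1\}$.

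- If the first entry is the smaller, the energy is at least $\frac12(q-\sigma^3)e(2,\ell/\sigma)\ge cq^2\ell^{-3}$.
- Otherwise the cells have side at most $2r_1$, and the potential energy alone is at least $\frac12v_0(q^2\sigma^{-3}-q)\ge cq^2\ell^{-3}$.

This proves Eq. (5).

Now let $q$ be the fluctuating number of atoms in a given cube in the state $\Omega$. Dividing the box into Neumann cubes and using translation invariance gives $\langle e(q,\ell)\rangle\le\ell^3E_B/V$ as $L\to\infty$. Equation (5) then yields $\langle q(q-1)\rangle\le Cn^2\ell^6$. The pair distribution function therefore obeys $\int_{|y|<r}g_2\le Cr^3$ for $r$ bounded away from zero. Summing over shells of doubling radius,

$$\int g_2(y)\,(1+|y|/r)^{-4}\,d^3y\le Cr^3.\tag{6}$$

The sharp constants in Eq. (4) control the number fluctuations. Fix $\bar q=n\ell^3\ge1$ and let $n\to0$. For all $q$,

$$\frac{\ell^3e(q,\ell)}{4\pi a_B}\ge2\bar qq-\bar q^2-q+c(q-\bar q)^2-o(1).$$

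This follows from Eq. (4) for $q\le C\bar q$, and from Eq. (5) for larger $q$. The average of the left side is at most $\bar q^2+o(1)$. Hence, for sufficiently small $n$,

$$\langle(q-\bar q)^2\rangle\le C\bar q.\tag{7}$$

Finally, define the weighted norm $\|G\|_r=\|(1+|z|/r)^4G\|$. In $\|\Psi[G]\|^2$ the diagonal terms give $\|G\|^2$, and the others give

$$n\int d^3y\,g_2(y)\int d^6z\,G(z)\,G(z+(y,y)).$$

The inner integral is at most $C\|G\|_r^2(1+|y|/r)^{-4}$ in modulus. By Eq. (6),

$$\left|\,\|\Psi[G]\|^2-\|G\|^2\right|\le Cnr^3\|G\|_r^2.\tag{8}$$

## Three-body states in vacuum

We need a bound on the tail of $\phi_\nu$ that is uniform along the tower. We adapt Agmon's method, with a distance function of the type used by Graf [10], and drop the index $\nu$.

In mass-scaled Jacobi coordinates $z=(r_\alpha,y_\alpha)$, the internal Hamiltonian $H_3$ is $-\Delta_z$ plus three pair potentials. Surround the collision planes $r_\alpha=0$ by narrow disjoint cones. Let $D(z)$ be smooth for $z\ne0$, homogeneous of degree one, comparable to $|z|$, and equal to $|y_\alpha|$ in cone $\alpha$. Choose a smooth partition $J_0^2+\sum_\alpha J_\alpha^2=1$, homogeneous of degree zero, with $J_\alpha$ supported in cone $\alpha$ and $J_0$ vanishing near the planes.

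Each pair Hamiltonian is non-negative. For $F$ supported outside a fixed large ball, the standard localization formula therefore gives

$$\begin{aligned}\langle F,H_3F\rangle&\ge\|\nabla(J_0F)\|^2+\sum_\alpha\|\nabla_{y_\alpha}(J_\alpha F)\|^2-C\|F/D\|^2\\&\ge c\|\nabla D\cdot\nabla F\|^2-C\|F/D\|^2.\end{aligned}$$

Let $\zeta$ be a smooth step from 0 at argument $1/2$ to 1 at argument 1, and take $F=\zeta(D/s)\phi$. The eigenvalue equation gives $\langle F,(H_3+\kappa^2)F\rangle=\|\phi\nabla\zeta(D/s)\|^2$. With $P(s)=\int_{D\ge s}\phi^2$, we find for $s\ge C$

$$\kappa^2P(s)+c\int_{D\ge s}|\nabla D\cdot\nabla\phi|^2\le Cs^{-2}P(s/2).\tag{9}$$

Iteration gives $P(s)\le C_p(\kappa s)^{-p}$ for every $p$. For bounded $s$ this is trivial, since $\kappa$ is bounded. In particular, $\|\phi\|_{1/\kappa}\le C$.

For a large radius $\rho$, put $\chi=1-\zeta(D/c\rho)$. We take $c$ so small that all three particles lie within $\rho/4$ of their center of mass on the support of $\chi$. As $\nabla\chi$ is parallel to $\nabla D$, Eq. (9) yields

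$$\|(1-\chi)\phi\|^2+\rho^4\|(H_3+\kappa^2)\chi\phi\|^2\le C(\kappa\rho)^{-4}.\tag{10}$$

For the large trimers and the final count we also use Efimov universality for the $s$-wave tower [1,2]. We take this standard vacuum result as input, in the form

$$\kappa_\nu R_0\,e^{\pi\nu/s_0}\to1,\qquad\kappa_\nu^{-3}\phi_\nu(z/\kappa_\nu)\to\phi_*(z)\ \text{ in }L^2,\tag{11}$$

with suitable signs. The zero-range state $\phi_*$ has momentum-space form

$$\frac{\gamma(p_1)+\gamma(p_2)}{1+\beta(p_1^2+p_2^2)+k^2},\qquad\mathbf p_1+\mathbf p_2+\mathbf k=0,$$

where $\gamma$ is the radial spectator function and $\mathbf k$ is the boson momentum. Setting $k=0$ shows that $\psi_*(X_1-X_2)=\int\phi_*\,d^3x$ does not vanish identically. The uniform tail bound makes the convergence in Eq. (11) hold also in the weighted norm $\|\cdot\|_1$.

## Two impurities in a condensate

### An empty bubble

Both bounds rest on one construction, in which the other atoms are kept away from a resonant cluster. Single out boson 1, and let $H'$ be the Hamiltonian of bosons $2,\dots,N$. Fix a large radius $\rho\le n^{-1/3}$. For two points $Y$ and $Z$, define

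$$w(y)=\frac{4}{(1+y^2/\rho^2)^2},\qquad\mathcal N=\sum_{l\ge2}[w(x_l-Y)+w(x_l-Z)],$$

with $w$ summed over periodic images. The function $\Theta=1-\zeta(\mathcal N)$ vanishes if any of these bosons is within $\rho$ of $Y$ or $Z$.

Let $\bar\Omega(Y,x_2,\dots)$ be the convolution of $\Omega$, in its first argument, with a smooth probability density of radius $\rho/4$. Put

$$Q=\Theta\,\bar\Omega.\tag{12}$$

Norms in this subsection include an average of $Z-Y$ over a ball of radius $\lambda\ge\rho$. We claim that

$$\|Q-\Omega\|^2\le Cn\rho^3,\qquad\|\mathcal DQ\|^2\le Cn/\rho,\tag{13}$$

where $\mathcal D$ is any of $\Delta_Y$, $\Delta_Z$, $\rho^{-1}\nabla_Y$, $\rho^{-1}\nabla_Z$ and $H'-E_B$. The same holds if $Z$ is omitted throughout.

First, the kinetic energy bound gives

$$\rho^{-2}\|\bar\Omega-\Omega\|^2+\|\nabla_Y\bar\Omega\|^2+\rho^2\|\Delta_Y\bar\Omega\|^2\le Cn.$$

Second, $\rho|\nabla w|+\rho^2|\Delta w|\le Cw$. The quantities $1-\Theta$, $\rho|\nabla_{Y,Z}\Theta|$, $\rho^2|\Delta_{Y,Z}\Theta|$ and $\rho^2|\sum_l\Delta_l\Theta|$ are thus all at most $C\min(\mathcal N,1)\le C\mathcal N^{1/2}$.

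Let $\tilde w$ be the sum of $w$ and its average over the ball. That average is at most $C(\rho/\lambda)^3(1+|y|/\lambda)^{-4}$. Since $w$ changes only by bounded factors over a distance $\rho$, Jensen's inequality and Eq. (6) give

$$\|\mathcal N^{1/2}\bar\Omega\|^2\le Cn\int g_2\,\tilde w\le Cn\rho^3.$$

These estimates prove Eq. (13) except for $\mathcal D=H'-E_B$.

On the support of $\Theta$, boson 1 is out of range of the others throughout the convolution. There $(H'-E_B)\bar\Omega=\Delta_Y\bar\Omega$, and so

$$(H'-E_B)Q=\Theta\Delta_Y\bar\Omega-\bar\Omega\sum_{l\ge2}\Delta_l\Theta-2\sum_{l\ge2}\nabla_l\Theta\cdot\nabla_l\bar\Omega.\tag{14}$$

Only the last term is new. Call a boson *isolated* if no other lies within $3\rho/4$. We apply the Cauchy-Schwarz inequality, using $\mathcal N\le1$ on the support, and then Jensen's inequality and Bose symmetry. The squared norm of the last term is then at most

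$$\frac{C}{\rho^2N}\int\sum_l|\nabla_l\Omega|^2\sum_{j\ \mathrm{isolated}}\tilde w(x_l-x_j).$$

Isolated bosons are mutually separated by $3\rho/4$, so the inner sum is bounded by a constant. The result is $Cn\rho^{-2}$, which completes the proof of Eq. (13).

### Small trimers

We now prove, without using Eq. (11), that for every level and every $0<\delta\le|E_\nu|$,

$$\boxed{\;\mu_\nu\big(|E-E_\nu|>\delta\big)\le C\left[\frac{n}{\delta^{3/2}}+\frac{\delta^2}{E_\nu^2}\right].\;}\tag{15}$$

Put $\rho=\delta^{-1/2}$. We may assume that $n\rho^3$ and $(\kappa\rho)^{-1}$ are small, since otherwise the bound is trivial. Let $Y$ be the center of mass of the impurities and boson 1, omit $Z$, and define

$$\Phi_1=\chi(z_1)\phi(z_1)\,Q,\qquad\Phi=N^{-1/2}\sum_j\Phi_j,$$

where $\Phi_j$ is obtained by exchanging bosons 1 and $j$. On the support of $\Phi_j$, boson $j$ is the only one within $\rho/2$ of $X_1$. The $\Phi_j$ therefore have disjoint supports, and so do the $\mathcal H\Phi_j$.

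On the support of $\Phi_1$ the trimer does not interact with the other bosons, so

$$\mathcal H=H_3-\frac{\beta}{2+\beta}\Delta_Y+H'-E_B.$$

Equations (10) and (13) now give

$$\|(\mathcal H+\kappa^2)\Phi\|^2\le C\rho^{-4}\left[n\rho^3+(\kappa\rho)^{-4}\right].\tag{16}$$

It remains to compare $\Phi$ with $\Psi[\phi]$. By Eq. (8) with $r=1/\kappa$, we have $\|\Psi[\phi]\|^2\ge1/2$ and

$$\|\Psi[(1-\chi)\phi]\|^2\le C\left[(\kappa\rho)^{-4}+n\rho^3\right].$$

The terms of $\Psi[\chi\phi]$ with $j\ne1$ do not overlap $\Phi_1$. Equation (8) with $r=\rho$ then gives

$$\|\Psi[\chi\phi]-\Phi\|^2=\|\chi\phi\,\Omega-\Phi_1\|^2+O(n\rho^3)\le Cn\rho^3.$$

In the last step we used Eq. (13), together with the fact that moving the first argument of $\Omega$ from $x_1$ to $Y$ costs at most $C\rho\sqrt n$ in norm.

The component of $\Psi[\phi]$ with $|E-E_\nu|>\delta$ has norm at most $\|\Psi[\phi]-\Phi\|+\delta^{-1}\|(\mathcal H+\kappa^2)\Phi\|$. This proves Eq. (15).

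When $n\kappa_\nu^{-3}\ll1$, we may take $\delta$ to be a large multiple of $n^{2/3}$. Nearly all the weight then lies within $O(n^{2/3})$ of the vacuum energy. In particular, the deep levels keep the vacuum scaling factor.

### Large trimers

Given Eq. (11), we prove that there are positive constants $\eta_0$, $K_0$ and $n_0$ such that, for $n\le n_0$ and $K\equiv n\kappa_\nu^{-3}\ge K_0$,

$$\boxed{\;\mu_\nu(I)\le1-\eta_0\quad\text{for every interval }I\text{ of length }n^{2/3}.\;}\tag{17}$$

Since $I$ is arbitrary, this also excludes a shifted line. Below, $o(1)$ refers to $K\to\infty$ and $n\to0$ with all other choices fixed.

We first simplify the probe. Choose a smooth, compactly supported $G$ that vanishes near $X_1=X_2$ and satisfies $\|G-\phi_*\|_1<\varepsilon$. Put $G_\kappa(z)=\kappa^3G(\kappa z)$. By Eq. (8), replacing $\phi_\nu$ by $G_\kappa$ changes the state (3) by at most $C\varepsilon\sqrt K$.

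Next, average $G_\kappa$ over the boson coordinate in a cube with $n\ell^3=\bar q$ fixed. Since $\kappa\ell\to0$, the state changes by $o(1)\sqrt K$. The sum over bosons becomes

$$\int G_\kappa(X_1-y,X_2-y)\,\ell^{-3}q(y)\,d^3y,$$

where $q(y)$ counts the atoms in the cube centered at $y$. By Eq. (7), replacing $q(y)$ by $\bar q$ changes the state by at most $C\sqrt{K/\bar q}$.

What remains is a product state, whose norm is close to $\sqrt K\|\psi_*\|$. For small $\varepsilon$ and large $\bar q$, the normalized probe is therefore as close as we wish to

$$\Psi'=V^{-1/2}\psi'(X_1-X_2)\,\Omega.$$

Here $\psi'(R)$ is normalized and proportional to $\int G\,d^3x$ evaluated at $\kappa R$. It suffices to prove Eq. (17) for the spectral distribution $\mu'$ of $\Psi'$, with a constant independent of $G$ and $\bar q$.

We do this by testing $\Psi'$ against a state in which one boson resonates with impurity 1. Fix, independently of $G$, a normalized smooth function $\psi_1$ with compact support away from the origin and with $\langle\psi_1,\psi_*\rangle\ge\frac34\|\psi_*\|$. Put $\psi(R)=\kappa^{3/2}\psi_1(\kappa R)$. For small $\varepsilon$ we have $\langle\psi,\psi'\rangle\ge1/2$.

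Choose $\rho$ so that $n\rho^3=\tau$ is a small fixed number. Then $\kappa\rho\to0$. The truncated resonance $f(r)=u(r)[1-\zeta(4r/\rho)]$ obeys

$$\|f\|^2\le C\rho,\quad\|hf\|^2\le C\rho^{-3},\quad\int f\ge c\rho^2,\quad\int Uf=-4\pi(1+\beta).$$

The last identity follows from $Uu=(1+\beta)\Delta u$.

Let $Y$ be the center of mass of boson 1 and impurity 1, and take $Z=X_2$. We symmetrize, as before, the function

$$\Phi_1=f(x_1-X_1)\,\psi(Y-X_2)\,Q.$$

The supports are again disjoint. On that of $\Phi_1$,

$$\mathcal H=h-\frac{\beta}{1+\beta}\Delta_Y-\beta\Delta_Z+H'-E_B.$$

The functions $|\psi|$, $\rho|\nabla\psi|$ and $\rho^2|\Delta\psi|$ are at most $C\kappa^{3/2}$ and are supported in a ball of radius $\lambda=C/\kappa$. Equation (13) therefore gives

$$\|\Phi\|\le C\rho^{1/2},\qquad\|\mathcal H\Phi\|\le C\rho^{-3/2}.\tag{18}$$

At fixed $r=x_1-X_1$ in the support of $f$, let $S(r)$ be the overlap of $\psi Q$ with $\psi'\Omega$ in the remaining variables. Shifting $X_1$ and $x_1$ to $Y$ costs $O(\kappa\rho)+O(\rho\sqrt n)=o(1)$. Thus

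$$S(r)=\langle\psi,\psi'\rangle+O(\sqrt\tau)+o(1)\ge\tfrac14.$$

The only impurity potential acting on the support of $\Phi_1$ is $U(x_1-X_1)$, and $H_B\Omega=E_B\Omega$. Consequently

$$\langle\Phi,\Psi'\rangle=\sqrt n\int fS,\qquad\langle\Phi,\mathcal H\Psi'\rangle=\sqrt n\int UfS+O(\kappa^2\rho^{1/2}).$$

Both integrands have a fixed sign, and the error term is $o(1)\rho^{-3/2}$. Hence

$$\langle\Phi,\Psi'\rangle\ge c\sqrt\tau\,\rho^{1/2},\qquad|\langle\Phi,\mathcal H\Psi'\rangle|\ge c\sqrt\tau\,\rho^{-3/2}.\tag{19}$$

Splitting the spectrum at $|E|=\delta$ gives the upper bounds

$$\begin{aligned}\langle\Phi,\Psi'\rangle&\le\|\Phi\|\,\mu'(|E|\le\delta)^{1/2}+\delta^{-1}\|\mathcal H\Phi\|,\\|\langle\Phi,\mathcal H\Psi'\rangle|&\le\delta\|\Phi\|+\|\mathcal H\Phi\|\,\mu'(|E|>\delta)^{1/2}.\end{aligned}$$

We insert Eqs. (18) and (19), taking $\delta=C\rho^{-2}\tau^{-1/2}$ in the first line and $\delta=c\rho^{-2}\tau^{1/2}$ in the second. This yields

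$$\mu'\big(|E|\le C\tau^{-7/6}n^{2/3}\big)\ge c\tau,\qquad\mu'\big(|E|>c\tau^{-1/6}n^{2/3}\big)\ge c\tau.\tag{20}$$

Use the first inequality with a small $\tau_1$. Use the second with $\tau_2$ so much smaller that the two energy sets are more than $n^{2/3}$ apart. Any interval $I$ misses one of the sets, so $\mu'(I)\le1-c\tau_2$. Finally, choose $\varepsilon$ and $\bar q$ so that $\mu_\nu$ and $\mu'$ differ by less than $c\tau_2/2$ on every set. This proves Eq. (17).

### Number of states

Fix $0<\vartheta\le1$ and $0<\eta<\eta_0$. Call a level *sharp* if some interval of length $\vartheta|E_\nu|$ carries at least $1-\eta$ of its weight.

By Eq. (15), with $\delta$ a small multiple of $|E_\nu|$, every level with $n\kappa_\nu^{-3}\le c$ is sharp. By Eq. (17), no level with $n\kappa_\nu^{-3}\ge\max(K_0,1)$ is sharp. By Eq. (11), only boundedly many levels lie in between. As $n\to0$, the number of sharp levels is therefore

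$$\boxed{\;N_B=\frac{s_0}{3\pi}\ln\frac1{nR_0^3}+O(1).\;}\tag{21}$$

The choice of $\eta$ and $\vartheta$, and the boson-boson potential, affect only the bounded term. Equation (1) has $s_0/2\pi$ in front of $\ln(1/n)$ and is too large by a factor that tends to $3/2$.

### Born-Oppenheimer limit

One may ask whether a large trimer could recover as a narrow level once it is dressed by the gas. We examine this for $M\gg m$, with zero-range impurity interactions and an ideal condensate. As in Ref. [4], we neglect the very weak Efimov effect of one heavy and two light particles.

For fixed impurities a distance $R$ apart, there is one bound orbital. Its energy is $-x_0^2/R^2$, where $x_0=e^{-x_0}\approx0.567$, and $s_0\simeq x_0/\sqrt{2\beta}$ [11]. The zero-energy solution with resonant boundary conditions at both centers is

$$\varphi_R(x)=1-\frac{R}{|x-X_1|}-\frac{R}{|x-X_2|}.\tag{22}$$

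The pair thus has scattering length $2R$. With one boson in the bound orbital and all others in $\varphi_R$, the exact static energy is

$$E_R=-\frac{x_0^2}{R^2}+8\pi nR.\tag{23}$$

The second term is the known energy of two scatterers in an ideal condensate [6,12]. Here we use it on the excited branch that connects to the trimer. Analogous branches of a single impurity appear in Ref. [13].

For comparison, the model of Ref. [4] gives the correction $1/(2\xi^2)=4\pi na_B$. Expanding Eq. (13) of Ref. [5] at resonance and $a_B=0$ gives $-16\pi nR/[x_0(1+x_0)]$, which has the opposite sign to the exact term. That ansatz spends its only excitation on the bound boson, so it cannot also deform the condensate into $\varphi_R$.

For $s_0\gg1$ the heavy motion is semiclassical. Let $R_\nu=x_0/\kappa_\nu$ be the outer turning point. In the inverse-square potential $d^2(R^2)/dt^2=16\beta E_\nu$, so

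$$R(t)=R_\nu\sqrt{1-t^2/T^2},\qquad T=\frac{s_0R_\nu^2}{2x_0^2}.$$

The orbit repeats after reflection at short distance. Its frequency $\omega=\pi/T=2\pi|E_\nu|/s_0$ is the level spacing. Along the whole orbit $|R\dot R|\le2x_0^2/s_0\ll1$, so the bound orbital keeps its occupation adiabatically. Averaging the last term of Eq. (23) over the orbit gives the shift

$$\Delta E_\nu=2\pi^2nR_\nu.\tag{24}$$

The oscillation also ejects atoms from the condensate. Since $\omega R_\nu^2\ll1$, the condensate near the pair follows $\sqrt n\,\varphi_{R(t)}$. From far away the pair acts as a point scatterer with scattering length

$$2R(t)=\sum_ja_je^{-ij\omega t},\qquad a_j=R_\nu\frac{J_1(\pi j)}{j}\quad(j\ge1),$$

where $J_1$ is now the Bessel function.

Each harmonic $j\ge1$ emits the wave $-\sqrt n\,a_je^{ik_jr}/r$, with $k_j=\sqrt{j\omega}$. It carries $8\pi nk_ja_j^2$ atoms per unit time and corresponds to the transition $\nu\to\nu-j$. Negative harmonics are evanescent. Rescattering and higher multipoles are suppressed by powers of $k_1R_\nu\propto s_0^{-1/2}$. The total width is

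$$\Gamma_\nu=8\pi nR_\nu^2\sqrt\omega\sum_{j\ge1}\frac{J_1(\pi j)^2}{j^{3/2}}\approx4.0\,\frac{nR_\nu}{\sqrt{s_0}}.\tag{25}$$

The terms of the sum fall off as $j^{-5/2}$, and its value is about $0.113$.

It follows that $\Gamma_\nu/\omega\approx2.0\sqrt{s_0}\,nR_\nu^3$. Neighboring dressed levels overlap when $nR_\nu^3\approx1/(2\sqrt{s_0})$. At that point $\Delta E_\nu/|E_\nu|=O(s_0^{-1/2})$, so the use of the vacuum orbit is consistent. At fixed mass ratio, counting resolved dressed levels therefore gives Eq. (21) again.

## Experimental Considerations

Take the example of Ref. [4], with $n=10^{13}\,\mathrm{cm}^{-3}$, $s_0=1.98$ and $a_B=142$ Bohr radii. Here $\xi$ is only about $1.6\,n^{-1/3}$, so a count at a single density cannot separate Eqs. (1) and (21). The density dependence can. A tenfold increase of $n$ removes on average 0.48 levels according to Eq. (21), against 0.73 according to Eq. (1).

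Line shifts are a more direct test. In ordinary units Eq. (24) reads $\Delta E_\nu=\pi^2\hbar^2nR_\nu/m$. It grows with the trimer size, whereas the leading shift in Ref. [4] is the same for all levels.

For $^{133}$Cs in a $^7$Li condensate of the above density, a trimer with $R_\nu=10^3$ Bohr radii is bound by about 80 kHz. Equations (24) and (25) give a shift of about 8 kHz and a width of about 1 kHz. These are order-of-magnitude estimates, since $s_0\approx2$ is not large. They also omit boson-boson repulsion, whose effect near a resonant impurity fades only logarithmically with size [14], and decay into deeply bound molecules.

## Discussion

We have bounded the exact spectral function of an Efimov trimer in a dilute Bose gas from both sides. The line stays sharp while a bubble around the trimer is likely to be empty. It ceases to be sharp once other atoms resonate with the impurities. Both conditions involve only the density, which is why the coherence length drops out of Eq. (21).

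The bound (15) is unconditional. Its proof uses only $h\ge0$, so it also covers every negative impurity-boson scattering length before the first resonance. The bound (17) and the count (21) additionally use the vacuum universality (11). We have not optimized the constant $\eta_0$.

Equation (17) concerns the trimer probe (3). It does not exclude other bound states of two dressed impurities, such as those supported by the Yukawa attraction [5,6]. Two open problems are to prove Eqs. (24) and (25) from the many-body Hamiltonian, and to extend them to moderate mass ratios. The latter calls for the atom-trimer scattering length of the four-body system.
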